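\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\DD}{\mathtt D}
\newcommand{\PP}{\mathtt P}
\newcommand{\QQ}{\mathtt Q}
\newcommand{\I}{\mathsf I}
\newcommand{\CS}{\mathrm{CS}}

\begin{document}

\title[Trace formula for degenerate fields]{A Selberg--Gutzwiller trace formula and the foliated eta invariant for degenerate magnetic Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a magnetic field of any constant rank $2k$ and an arbitrary metric, we prove a trace formula for the magnetic Dirac operator. Reeb orbits are replaced by loops in the leaves of the kernel of the field, and each non-degenerate loop contributes a Gutzwiller factor times an orbital integral of Selberg type. We then show that the eta invariant at field strength $r$ is $O(r^k)$. Provided the leafwise spectrum does not concentrate at zero, its semiclassical limit is the foliated eta invariant of a leafwise Dirac operator plus an explicit Chern--Simons term.
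\end{abstract}

\maketitle

\section{Introduction}

The trace formula of Gutzwiller \cite{Gu} and Duistermaat--Guillemin \cite{DG} is an asymptotic sum over the periodic orbits of a flow, each weighted by its return map. That of Selberg \cite{Se} is an exact sum over conjugacy classes, each weighted by an orbital integral. For a Dirac operator in a strong magnetic field, Savale \cite{S3} proved a formula of the first kind when the potential is a contact form. The orbits are then the closed lines of the kernel of the field. The formula determines the semiclassical limit of the eta invariant, which turns out to be local. A kernel of larger dimension defines a foliation instead of a flow. We show here that both results have counterparts for every field of constant rank. The trace formula is of Gutzwiller's kind across the leaves and of Selberg's kind along them. The limit of the eta invariant is no longer local: it involves the eta invariant of a measured foliation.

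To describe the setting, let $(X,g)$ be a closed Riemannian spin manifold of odd dimension $n$, with spinor bundle $S$. Let $W$ be a Hermitian vector bundle and $L$ a Hermitian line bundle, both with unitary connections, and write $i\omega$ for the curvature of $L$. We consider the coupled Dirac operators
\[
D_r:C^\infty(S\otimes W\otimes L^r)\to C^\infty(S\otimes W\otimes L^r),\qquad r\to\infty .
\]
Here $r$ is an integer in general. If $L$ is trivial with connection $d+ia$, then $r$ may be real and $D_r=D_0+irc(a)$; the operator of \cite{S3} is $hD_{1/h}$. Our standing assumption is that $\omega$ has constant rank $2k\geq2$. Then $F=\ker\omega$ is tangent to a foliation $\F$ with leaves of odd dimension $d=n-2k$, and
\[
\Omega\coloneqq\frac1{k!}\Big(\frac{\omega}{2\pi}\Big)^k
\]
is an invariant transverse volume. We orient the leaves so that $\mathrm{vol}_F\wedge\Omega>0$. There are three basic examples.
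\begin{enumerate}
\item The potential $a$ is a contact form. Then $d=1$ and the leaves are the Reeb trajectories.
\item The fundamental group $\Gamma$ of a closed manifold $B$ acts on a closed symplectic manifold $Z$ and on its prequantum bundle, and $X=\tilde B\times_\Gamma Z$. The leaves are coverings of $B$.
\item The manifold is a compact quotient $\Gamma\backslash G$ of a Lie group and $a$ is left invariant. The leaves are the orbits of the identity component of the coadjoint stabilizer of $a$.
\end{enumerate}

Next we define the leafwise operator. Let $N=F^\perp$, with orthogonal projections $p^F,p^N$. Define $\mathfrak J\in\operatorname{End}N$ by $\omega(v,w)=g(\mathfrak Jv,w)$, and let $J=|\mathfrak J|^{-1}\mathfrak J$. Let $\theta$ be the one form that vanishes on $N$ and is given on sections $V$ of $F$ by
\begin{equation}\label{theta}
\theta(V)\coloneqq\tfrac14\tr\big(N\ni w\mapsto Jp^N\nabla^{TX}_wV\big).
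\end{equation}
It vanishes when $N$ is integrable. For a leaf $\Lambda$, we denote by $D_{\tilde\Lambda}$ the Dirac operator of its universal cover, coupled to the connection $\nabla^W+i\theta$.

A loop $\gamma$ in a leaf has a linear holonomy $P_\gamma$, which is a symplectic map of $N$. We call $\gamma$ non-degenerate if $\det(1-P_\gamma)\neq0$. We write $e^{-iT_\gamma}$ for the holonomy of $L$ along $\gamma$, taking $T_\gamma=\int_\gamma a$ when $L$ is trivial. Our first result is the following trace formula.

\begin{thm}\label{thm1}
Suppose that every non-contractible loop in a leaf is non-degenerate. Let $f$ be a function with $\hat f\in C_c^\infty(-\ell,\ell)$. Then there is a complete asymptotic expansion
\begin{equation}\label{trace}
\tr f(D_r)\sim r^k\sum_{j\geq0}u_j(f)r^{-j}+\sum_{[\gamma]}e^{-irT_\gamma}\sum_{j\geq0}u_{\gamma,j}(f)r^{-j}.
\end{equation}
The sum over $[\gamma]$ is finite, and runs over non-trivial free homotopy classes of loops of length less than $\ell$ in the leaves. The leading coefficients are
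\begin{align*}
u_0(f)&=\int_X\tr f(D_{\tilde\Lambda})(\tilde x,\tilde x)\,\mathrm{vol}_F\wedge\Omega,\\
u_{\gamma,0}(f)&=\frac{i^{\mathfrak m_\gamma}}{\sqrt{|\det(1-P_\gamma)|}}\int_{\Gamma_\gamma\backslash\tilde\Lambda}\tr\big[\tilde\gamma^{-1}f(D_{\tilde\Lambda})(\gamma p,p)\big]\,dp .
\end{align*}
Here
\begin{enumerate}
\item $\Lambda$ is the leaf containing $x$, respectively $\gamma$, and $\tilde x$ is a lift of $x$;
\item $\Gamma_\gamma$ is the centralizer of $\gamma$ in $\pi_1(\Lambda)$;
\item $\tilde\gamma$ is a lift of the deck transformation $\gamma$ to $W$-valued spinors;
\item $\mathfrak m_\gamma$ is the Maslov index of the metaplectic lift of $P_\gamma$ that the spin structure of $X$ pairs with $\tilde\gamma$.
\end{enumerate}
\end{thm}

Our second and main result concerns the eta invariant, and needs no assumption on the loops. Almost every leaf has trivial linear holonomy and so inherits a spin structure. On such a leaf let $D_{\Lambda,r}$ be the Dirac operator coupled to $\nabla^W+i\theta$ and to the flat bundle $L^r|_\Lambda$. Connes's trace \cite{Co} defines a measure $\nu_r$ on $\R$ and a foliated eta invariant \cite{Pe,Ra}:
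\[
\nu_r(f)\coloneqq\int_X\tr f(D_{\Lambda,r})(x,x)\,\mathrm{vol}_F\wedge\Omega,\qquad
\eta_{\F,r}\coloneqq\int_0^\infty\nu_r\big(\lambda e^{-t\lambda^2}\big)\frac{dt}{\sqrt{\pi t}} .
\]
If $L$ has trivial holonomy on almost every leaf, for instance if almost every leaf is simply connected, then these do not depend on $r$ and we write $\eta_\F$.

For a pair $\nabla$ of connections on $TX$ and $W$, with curvatures $R^{TX}$ and $R^W$, put
\[
\I(\nabla)\coloneqq\hat A(R^{TX})\wedge\tr\exp(R^W/2\pi i).
\]
Let $\tilde\I(\nabla_0,\nabla_1)$ be the Chern--Simons form of the segment joining two such pairs, so that $d\tilde\I=\I(\nabla_1)-\I(\nabla_0)$. We compare the given pair $\nabla=(\nabla^{TX},\nabla^W)$ with
\[
\nabla^\F\coloneqq(p^F\nabla^{TX}\oplus\nabla^N,\ \nabla^W+i\theta).
\]
Here $\nabla^N$ is the Bott connection $\nabla^N_Vw=p^N[V,w]$ in the directions of $F$, and is $p^N\nabla^{TX}$ in the directions of $N$. Set
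\[
\CS\coloneqq\int_X\tilde\I(\nabla,\nabla^\F)\wedge\Omega .
\]

\begin{thm}\label{thm2}
For every metric and every field of constant rank $2k$, we have $\eta(D_r)=O(r^k)$. Along any sequence $r\to\infty$,
\begin{equation}\label{etamain}
\limsup\big|r^{-k}\eta(D_r)-\eta_{\F,r}-2\,\CS\big|\leq2\beta,\qquad
\beta\coloneqq\lim_{\delta\to0}\limsup\nu_r([-\delta,\delta]).
\end{equation}
In particular, if almost every leaf is simply connected and carries no $L^2$ harmonic spinor, then
\begin{equation}\label{etalimit}
\lim_{r\to\infty}r^{-k}\eta(D_r)=\eta_\F+2\int_X\tilde\I(\nabla,\nabla^\F)\wedge\Omega .
\end{equation}
\end{thm}

Thus the growth of the eta invariant is governed by the rank of the field, whatever the dimension of $X$. When $L$ is trivial and $\beta=0$, the theorem also identifies the remainder in Taubes's asymptotic formula \cite{T2} for the spectral flow:
\begin{equation}\label{sf}
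\operatorname{sf}\{D_s\}_{0\leq s\leq r}=\sum_{j=0}^k\frac{(r/2\pi)^{j+1}}{(j+1)!}\int_Xa\wedge\omega^j\wedge\I(\nabla)+r^k\Big(\frac{\eta_{\F,r}}2+\CS\Big)+o(r^k).
\end{equation}
Let us spell out \eqref{etalimit} in the first two examples.
\begin{enumerate}
\item Suppose $d=1$, the closed leaves have measure zero, and $W$ is a line bundle. The leafwise operator is conjugate to $-i\partial_t$ on $\R$. Hence $\eta_\F=\beta=0$, and the limit is $\frac1\pi\int\theta\wedge\Omega$. On a metric contact manifold $\theta=-\frac k4a$, which gives the value $-\frac k2(2\pi)^{-k-1}\mathrm{vol}(X)$ found in \cite{S3}. The limit there is therefore the degree one case of the Chern--Simons term.
\item Let $X=\tilde B\times_\Gamma Z$, with $W$ pulled back from $B$, and with the leaves orthogonal to the fibres and locally isometric to $B$. Suppose each non-trivial element of $\Gamma$ fixes only a null set. Then $\theta=0$ and $\eta_\F=\eta_{(2)}(\tilde B)\int_Z\Omega$, where $\eta_{(2)}$ is the Dirac version of the $L^2$ eta invariant of Cheeger--Gromov \cite{CG}. If $\tilde B$ has no $L^2$ harmonic spinor, \eqref{etalimit} recovers it from the eta invariants of one closed manifold. This may be compared with approximation by finite coverings \cite{LS}, which requires residual finiteness.
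\end{enumerate}

These questions come from Taubes's proof of the Weinstein conjecture in dimension three \cite{T1,T2}; see also \cite{DL}. For a general one form, Savale proved $\eta(D_r)=o(r^{n/2})$ in \cite{S1}. The sharp bound, the trace formula and the limit formula of \cite{S2,S3,S4} concern contact forms and metrics suited to them. The idea of a more general trace formula, with singular curves in place of Reeb orbits, is raised in the introduction of \cite{S3}. Degenerate fields with foliated kernel occur in Bouche's holomorphic Morse inequalities \cite{Bo}, and in Morin's normal form near a magnetic well \cite{Mo}. Formula \eqref{etalimit} resembles the adiabatic limit formulas of Bismut--Cheeger \cite{BC} and Dai \cite{Da}, with the leaves playing the part of the base and the Landau levels that of the fibres. No fibration or invariant transverse metric is needed here.

We do not treat fields of varying rank, and Theorem \ref{thm1} is at bounded energy, which is the case $\lambda=0$ of \cite{S3}. Nor does \eqref{trace} force any loop to exist, so it does not decide the Weinstein conjecture in higher dimensions.

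The proofs use no normal form. We rescale transversally to a whole leaf, following the localization method of Bismut--Lebeau \cite{BL} and Dai--Liu--Ma \cite{DLM}, and obtain a kernel expansion that is uniform in the geometry. By this uniformity, the same expansion controls all scales between the magnetic length $r^{-1/2}$ and $1$. The resulting local terms in the eta invariant are never computed directly. We find their variation by transplanting them to a torus, and their value by the invariant theory of Gilkey, as presented in \cite{ABP}.

The article is arranged as follows. Section \ref{s2} collects preliminaries. In Section \ref{s3} we derive the leafwise operator on a product model, and in Section \ref{s4} we prove the kernel expansion on this model. Section \ref{s5} transfers the expansion to $X$, and Section \ref{s6} proves Theorem \ref{thm1}. Section \ref{s7} treats the small time part of the eta invariant. Theorem \ref{thm2} is proved in Section \ref{s8}.

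\section{Preliminaries}\label{s2}

\subsection{Spectral invariants}

In every odd dimension $n$ we normalize Clifford multiplication by $c(v)^2=-|v|^2$ and by $c(e_1)\cdots c(e_n)=i^{(n-3)/2}$ on positive orthonormal bases. Reversing the orientation thus changes the sign of the Dirac operator $D$.

For a Schwartz function $\phi$, the pointwise trace $\tr\phi(\sigma D)(x,x)$ has an expansion in integer powers of $\sigma$ as $\sigma\to0$, with local coefficients. If $\phi$ is odd and the manifold is closed, its Mellin transform is the local eta function $\eta(s,x)$ times $\int_0^\infty\lambda^{s-1}\phi(\lambda)\,d\lambda$. Bismut and Freed \cite[Theorem 2.6]{BF} showed that $\eta(s,x)$ is holomorphic for $\operatorname{Re}s>-2$. Hence
\begin{equation}\label{BF}
\tr\phi(\sigma D)(x,x)=O(\sigma)\qquad\text{for odd }\phi\in\Sc(\R).
\end{equation}
By locality, this holds uniformly on odd dimensional manifolds of bounded geometry.

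Suppose in addition that $\int_0^\infty\phi(\lambda)\,d\lambda/\lambda=1$, and put $E(\lambda)=\int_1^\infty\phi(\sigma\lambda)\,d\sigma/\sigma$. Then
\begin{equation}\label{etaphi}
\eta(D)=\int_0^\infty\tr\phi(\sigma D)\frac{d\sigma}\sigma=\lim_{\sigma\to0}\tr E(\sigma D).
\end{equation}
Indeed, for $\phi=2\pi^{-1/2}\lambda e^{-\lambda^2}$ this is the usual heat kernel formula. Any two choices of $E$ differ by an odd Schwartz function, so the general case follows from \eqref{BF}.

For a path of metrics and twisting connections, the reduced invariant $\bar\eta=\frac12(\eta+\dim\ker)$ satisfies the variation formula of Atiyah--Patodi--Singer \cite{APS},
\begin{equation}\label{APS}
\bar\eta(D^1)-\bar\eta(D^0)=\operatorname{sf}\{D^s\}-\int\tilde\I(\nabla_0,\nabla_1).
\end{equation}
The sign corresponds to our normalization, as one checks on $S^1\times T^{n-1}$ with a constant field.

\subsection{Leafwise invariants}

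The leaves with non-trivial linear holonomy meet a complete transversal in a countable union of sets $\{y:h(y)=y,\ dh_y\neq1\}$, where $h$ is a holonomy map. Each such set lies locally in a hypersurface, so these leaves form a null set. On every other leaf the Bott connection trivializes $N$. The spin structure of $X$ then induces one on the leaf, and $S|_\Lambda=S_\Lambda\otimes S_N$.

The operators $D_{\Lambda,r}$ have bounded geometry, uniformly in $\Lambda$ and $r$. So the measures $\nu_r$ are uniformly tempered, and by \eqref{BF} the numbers $\eta_{\F,r}$ are well defined and bounded. The argument for \eqref{etaphi} gives
\begin{equation}\label{etaF}
\eta_{\F,r}=\int_0^\infty\nu_r\big(\phi(\sigma\,\cdot)\big)\frac{d\sigma}\sigma .
\end{equation}

\subsection{The magnetic Dirac operator on $\R^{2k}$}

We refer to \cite{Fo} for the metaplectic representation. Let $\omega$ be the standard symplectic form on $\R^{2k}_z$. The cyclotron and guiding centre operators
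\[
\Pi_v=\partial_v+\tfrac i2\omega(z,v),\qquad Y_v=\partial_v-\tfrac i2\omega(z,v)
\]
satisfy $[\Pi_v,\Pi_w]=i\omega(v,w)=-[Y_v,Y_w]$ and $[\Pi_v,Y_w]=0$. Hence $L^2(\R^{2k})=\Hi\otimes\Hi'$, where $\Pi$ and $Y$ act by Schr\"odinger representations on two copies $\Hi$ and $\Hi'$ of $L^2(\R^k)$. This identification preserves the Schwartz space. The metaplectic group acts on the two factors by representations $U$ and $U'$, and $U(\tilde P)\otimes U'(\tilde P)$ is the map $u\mapsto u\circ P^{-1}$.

Let $g_N$ be a Euclidean metric on $\R^{2k}$, with spinor space $S_N$, and let $\DD_0=\sum c(dz^a)\Pi_a$. Choose an orthonormal basis $e_j,Je_j$ that diagonalizes $\omega$, with $\omega(e_j,Je_j)=\mu_j>0$. Setting $b_j=\Pi_{e_j-iJe_j}$, we have
\begin{equation}\label{Landau}
\DD_0^2=\sum_jb_j^*b_j+\sum_j\mu_j\big(1+ic(e_j)c(Je_j)\big).
\end{equation}
So the kernel of $\DD_0$ in $S_N\otimes\Hi$ is a line $S_N^0\otimes\Hi^0$, and the rest of the spectrum of $\DD_0^2$ is at least $2\min\mu_j$. On $S_N^0$ we have $c(e_j)c(Je_j)=i$, and $\Hi^0$ is annihilated by $\Pi_v$ whenever $Jv=iv$. We grade $S_N$ so that $S_N^0$ is even. Since \eqref{Landau} is a harmonic oscillator, the projection onto the kernel and the inverse of $\DD_0$ on its complement are continuous on the Schwartz space. Both depend smoothly on $g_N$.

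\begin{lem}\label{vac}
The line $S_N^0\otimes\Hi^0$ has a unit vector $\psi(g_N)$ that depends smoothly on $g_N$ and is equivariant under the metaplectic group. Suppose $g_N$ varies with a parameter and is preserved by a connection $d+\Gamma$. Then, for the induced connection on $S_N$ and the trivial one on $\Hi$,
\[
\langle\nabla\psi,\psi\rangle=-\tfrac i4\tr(J\Gamma).
\]
\end{lem}

\begin{proof}
The spin and metaplectic groups both lie in the connected double cover of $GL^+(2k,\R)$. Take any orthonormal frame of the form $\mathbf e=(e_j,Je_j)$, and lift it to this cover. It determines a unit vector of $S_N^0$. The frame $\mathbf e'=|\mathfrak J|^{-1/2}\mathbf e$ is symplectic and inherits a lift. Acting on the standard Gaussian, it determines a unit vector of $\Hi^0$. Let $\psi$ be the product of these two vectors.

An element $A\in\mathfrak{so}(g_N)$ has expectation $-\frac i4\tr(JA)$ in $S_N^0$, and an element $A\in\mathfrak{sp}(\omega)$ has expectation $\frac i4\tr(JA)$ in $\Hi^0$. Indeed, both expectations are $U(k)$-invariant linear forms, hence multiples of $\tr(JA)$. The generator of rotations in one complex line acts by $\frac12c(e)c(Je)=\frac i2$ in the first case, and by $\frac i2(\Pi_{e'}^2+\Pi_{Je'}^2)=-\frac i2$ in the second.

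The double cover of $U(k)$ thus acts on the two lines by inverse characters. So $\psi$ is independent of the lifted frame, which gives smoothness and equivariance. Moreover
\[
\langle\nabla\psi,\psi\rangle=-\tfrac i4\tr J(\Gamma+d\mathbf e\,\mathbf e^{-1})+\tfrac i4\tr(J\,d\mathbf e'\,\mathbf e'^{-1}).
\]
Now $\mathbf e'=\mathbf e\,\mathbf a$ for a positive Hermitian matrix $\mathbf a$. The two frame terms therefore differ by a multiple of $\operatorname{Im}d\log\det\mathbf a=0$.
\end{proof}

The projection $\mathcal P$ of $L^2(\R^{2k})$ onto $\Hi^0\otimes\Hi'$ has the kernel
\begin{equation}\label{Bargmann}
\mathcal P(z,z')=(2\pi)^{-k}\exp\big(-\tfrac14\omega(z-z',J(z-z'))-\tfrac i2\omega(z',z)\big).
\end{equation}
If $\det(1-P)\neq0$, the Mehlig--Wilkinson formula \cite{dG} states that
\[
U'(\tilde P)=\frac{i^{\mathfrak m}}{\sqrt{|\det(1-P)|}}\,(2\pi)^{-k}\int e^{iQ(w)}e^{Y_w}\,dw .
\]
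Here $Q$ is a real quadratic form, and $\mathfrak m\in\mathbb Z/4$ is what we call the Maslov index of $\tilde P$. By \eqref{Bargmann}, the kernel of $e^{Y_w}\mathcal P$ on the diagonal is $(2\pi)^{-k}e^{-\omega(w,Jw)/4-i\omega(z,w)}$. Fourier inversion gives
\begin{equation}\label{char}
\int\big(U'(\tilde P)\mathcal P\big)(z,z)\,dz=\frac{i^{\mathfrak m}}{\sqrt{|\det(1-P)|}} .
\end{equation}

\section{The effective operator near a leaf}\label{s3}

By a \emph{model} we mean a product $M=\Lambda_p\times\R_y^{2k}$, where $\Lambda$ is a closed spin manifold of dimension $d$, with the following data. The bundle $L$ is trivial with connection $d+\frac i2\omega(y,dy)$, and $W$ is pulled back from $\Lambda$. The metric $g$, its inverse, and the connection form of $W$ are bounded with all derivatives. On a model, $r$ is any positive number. We allow the data to depend smoothly on a parameter $s$, and all estimates are locally uniform in $s$.

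A model is \emph{adapted} if the $\partial_{y^a}$ are orthogonal to $T\Lambda$ along $y=0$. We assume this until the end of the proof of Proposition \ref{kernel}, and identify $\Lambda$ with the leaf $y=0$.

Let $\mathcal E=(S\otimes W)|_\Lambda$, with its connection $\nabla$. Identify $S\otimes W$ unitarily with the pullback of $\mathcal E$, by radial parallel transport near $y=0$ and with bounded derivatives everywhere. Write the Riemannian density of $M$ as $v\,dp\,dy$, where $dp$ is that of $\Lambda$. Conjugate $D_r$ by $v^{1/2}$, so that it acts on half densities, and put $y=\eps z$ with $\eps=r^{-1/2}$. The result is
\begin{equation}\label{rescaled}
\DD=\eps^{-1}\sum_ac^a(p,\eps z)\Pi_a+\sum_ic^i(p,\eps z)\nabla_i+b(p,\eps z),
\end{equation}
where $c^a=c(dy^a)$ and $c^i=c(dp^i)$. All coefficients are bounded with their derivatives, and $b(p,0)=-\frac12c(d\log v)$. The operator is essentially self-adjoint on $L^2(dp\,dz)$.

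Let $\Sc$ be the space of sections of $\mathcal E$ that are smooth in $p$ and Schwartz in $z$. Taylor's formula gives an expansion $\DD\sim\sum_{j\geq0}\eps^{j-1}\DD_j$ in continuous operators on $\Sc$. The term $\DD_j$ has parity $(-1)^{j-1}$ under $z\mapsto-z$, and $\DD_0$ is the operator of \eqref{Landau} for the normal metric $g_N(p)$.

Let $\PP$ be the fibrewise projection onto $\ker\DD_0$. In the splitting $S|_\Lambda=S_\Lambda\otimes S_N$, a vector tangent to $\Lambda$ acts by its Clifford multiplication on $S_\Lambda$ tensored with the grading of $S_N$. Our normalizations in dimensions $n$ and $d$ agree under this splitting. The vector $\psi(p)=\psi(g_N(p))$ identifies the range of $\PP$ with the sections of $S_\Lambda\otimes W\otimes\Hi'$. Let $D_\Lambda$ be the Dirac operator of $\Lambda$ coupled to $\nabla^W+i\theta$.

\begin{prop}\label{effective}
We have $\PP\DD_1\PP=D_\Lambda\otimes1$.
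\end{prop}

\begin{proof}
Because the identification is by radial transport,
\[
\DD_1=\sum c^i\nabla_i+\sum z^b\,c(\nabla^{TM}_{\partial_b}dy^a)\Pi_a-\tfrac12c(d\log v),
\]
with coefficients evaluated at $y=0$. Terms that are odd on $S_N$ vanish when compressed by $\PP$. This disposes of Clifford multiplication by normal vectors, and of the part of the spin connection that comes from the second fundamental form.

Let $d+\Gamma$ be the connection $p^N\nabla^{TM}$ along $\Lambda$, in the frame $\partial_{y^a}$. Then $\partial_i\log v=\tr\Gamma_i$. Since $\nabla^{TM}$ is torsion free, $(\nabla^{TM}_{\partial_b}dy^a)(\partial_i)=-\Gamma_{ib}^a$, and \eqref{theta} reads $\theta_i=\frac14\tr(J\Gamma_i)$. We are left with
\[
\PP\DD_1\PP=\sum_ic^i\,\PP\Big(\nabla_i-\sum_{a,b}\Gamma^a_{ib}z^b\Pi_a-\tfrac12\tr\Gamma_i\Big)\PP .
\]
If $Jw=iw$, then $\Pi_w\PP=0$. If $Jw=-iw$, then $\PP\Pi_w=0$, and so $\PP z^b\Pi_w\PP=[z^b,\Pi_w]\PP=-w^b\PP$. Hence the middle term contributes $\frac12\tr\big((1+iJ)\Gamma_i\big)$. By Lemma \ref{vac}, the first term contributes $\nabla_i^{S_\Lambda\otimes W}-\frac i4\tr(J\Gamma_i)$. The three terms add up to $\nabla_i^{S_\Lambda\otimes W}+i\theta_i$.
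\end{proof}

\section{Kernel expansion on $\Lambda\times\R^{2k}$}\label{s4}

For $f\in\Sc(\R)$, let $K_\eps(p,z;p')$ be the Schwartz kernel of $f(\DD)$ at $(p,z;p',0)$. Thus $K_\eps=f(\DD)\delta_{p'}$, where $\delta_{p'}$ is the delta function at $(p',0)$.

\begin{prop}\label{kernel}
There is an expansion $K_\eps\sim\sum_{j\geq0}\eps^jK_j$ in $\Sc$. It may be differentiated in $p'$ and $s$, and is uniform for $f$ in bounded sets. Moreover:
\begin{enumerate}
\item $K_j$ has parity $(-1)^j$ in $z$;
\item $K_0=(f(D_\Lambda)\otimes1)\PP\delta_{p'}$;
\item all $K_j$ vanish if $f$ has compact support disjoint from $\operatorname{Spec}D_\Lambda$.
\end{enumerate}
\end{prop}

The proof combines an a priori bound with a weak expansion. Below, $\nabla^i$ stands for a product of $i$ covariant derivatives along vector fields of $\Lambda$. Let $\T_j$ be the space of families $u=u_\eps\in\Sc$ such that
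\[
\|z^\alpha\partial_z^{\alpha'}(\eps\nabla)^l\nabla^iu\|=O(\eps^{-\delta})\qquad\text{for all }\alpha,\alpha',l,\ \text{all }i\leq j\ \text{and all }\delta>0 .
\]
This space is preserved by $z$, $\partial_z$, $\eps\nabla$, by coefficients as in \eqref{rescaled}, and by $\PP$ and its derivatives. Also $\eps\T_j\subset\T_{j+1}$.

Put $H_\eps=1+\eps^2\nabla^*\nabla+|z|^2-\Delta_z$. The inequality $\|H_\eps^lu\|\leq\|u\|^{1-1/q}\|H_\eps^{lq}u\|^{1/q}$, with $q$ large, shows that
\begin{equation}\label{interp}
u\in\eps^{-1}\T_0\ \text{ and }\ \|u\|=O(\eps^{-\delta})\text{ for all }\delta>0\quad\Longrightarrow\quad u\in\T_0 .
\end{equation}

\begin{lem}\label{transverse}
We have $\eps^{d/2}K_\eps\in\T_0$. The same holds after applying any number of derivatives $\eps\partial_s$ and $\eps\nabla_{p'}$.
\end{lem}

\begin{proof}
Let $\mathcal A_l$ consist of sums of products of at most $l$ factors $\Pi_a$ or $\eps\nabla$, with coefficients as in \eqref{rescaled}. Let $H^l$ be the corresponding Sobolev space and $H^{-l}$ its dual. The operator $\eps\DD\in\mathcal A_1$ is the Dirac operator of the metric $\eps^{-2}g$. In this metric the Riemannian and twisting curvatures are uniformly bounded, with all their derivatives. By the Lichnerowicz formula, the norm of $H^l$ is uniformly equivalent to $\|(1+\eps^2\DD^2)^{l/2}u\|$. So $e^{it\DD}$ is uniformly bounded on each $H^l$. The Sobolev inequality reads
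\begin{equation}\label{sobolev}
|\partial_z^\alpha u(p',0)|\leq C\eps^{-d/2}\|u\|_{H^{n+|\alpha|}} .
\end{equation}

The $Y_a$ commute with $\Pi$ and $\nabla$, so $[Y_a,\mathcal A_l]\subset\eps\mathcal A_l$. All iterated commutators of $\DD$ with the $Y_a$ therefore lie in $\mathcal A_1$. By finite propagation speed, Duhamel's formula applies to compactly supported distributions. Together with \eqref{sobolev} it gives
\[
\|Y^\alpha e^{it\DD}\delta_{p'}\|_{H^{-n-|\alpha|}}\leq C\eps^{-d/2}\langle t\rangle^{|\alpha|}.
\]
Integrating against $\hat f$, we see that $\eps^{d/2}Y^\alpha f(\DD)\delta_{p'}$ is bounded in $H^{-n-|\alpha|}$ for every Schwartz function $f$.

Next, $(\eps\DD)^mY^\alpha-Y^\alpha(\eps\DD)^m$ is a sum of terms in $\mathcal A_mY^{\alpha'}$ with $|\alpha'|<|\alpha|$. Apply the last bound to $\lambda^mf$ for all $m$, and use induction on $|\alpha|$. It follows that $\eps^{d/2}Y^\alpha K_\eps$ is bounded in every $H^l$. This proves the first claim, because $z$ and $\partial_z$ are linear combinations of $\Pi$ and $Y$.

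For the second claim, the commutators of $\eps\partial_s$ with $\DD$ also lie in $\mathcal A_1$, so $\eps\partial_s$ is treated like $Y_a$. Applying $\eps\nabla_{p'}$ to $\delta_{p'}$ only lowers its Sobolev order by one.
\end{proof}

\begin{lem}\label{leafwise}
If $u\in\T_j$ and $\DD u\in\T_j$, then $u\in\T_{j+1}$.
\end{lem}

\begin{proof}
Let $\QQ=\sum c^i(p,0)\nabla_i$. By Taylor's formula, $\DD-\eps^{-1}\DD_0-\QQ$ preserves $\T_j$. As the model is adapted, each $c^i(p,0)$ anticommutes with $\DD_0$ and so commutes with $\PP$. Hence $[\QQ,\PP]$ also preserves $\T_j$. With $w=u-\PP u$, we obtain
\begin{equation}\label{split}
\QQ\PP u\in\T_j,\qquad(\DD_0+\eps\QQ)w\in\eps\T_j .
\end{equation}
The operator $\QQ$ is elliptic on $\Lambda$, so $\|\nabla^{j+1}\PP u\|=O(\eps^{-\delta})$ for all $\delta>0$. Also $\nabla^{j+1}\PP u\in\eps^{-1}\T_0$. By \eqref{interp}, $\PP u\in\T_{j+1}$.

We turn to $w$. By the anticommutation, $\QQ^*\DD_0+\DD_0\QQ$ is linear in $\Pi$ and contains no derivative in $p$. For any $\xi\in\Sc$ it follows that
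\[
\|(\DD_0+\eps\QQ)\xi\|^2\geq\|\DD_0\xi\|^2-C\eps\|\xi\|\big(\|\DD_0\xi\|+\|\xi\|\big).
\]
With the gap in \eqref{Landau}, this gives, for small $\eps$,
\begin{equation}\label{coercive}
\|\xi\|\leq C\|(\DD_0+\eps\QQ)\xi\|+C\|\PP\xi\| .
\end{equation}

We show by induction on $i\leq j$ that $w\in\eps\T_i$. The commutators of $\nabla^i$ with $\DD_0+\eps\QQ$ and with $\PP$ vanish for $i=0$, and map $\T_{i-1}$ to $\T_0$ for $i>0$. By \eqref{split} and the inductive hypothesis, both $(\DD_0+\eps\QQ)\nabla^iw$ and $\PP\nabla^iw$ lie in $\eps\T_0$. Now \eqref{coercive} and \eqref{interp} give $\eps^{-1}\nabla^iw\in\T_0$. Thus $w\in\eps\T_j\subset\T_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
The norms $\|u\|_{(l)}=\|H_1^lu\|$, $l\in\mathbb Z$, define $\Sc$ and its dual $\Sc'$. Apply the two lemmas to all the functions $\lambda^mf$. This gives
\begin{equation}\label{apriori}
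\|K_\eps\|_{(l)}=O(\eps^{-n})\qquad\text{for every }l .
\end{equation}

Next, for $u\in\Sc$ and $\zeta\notin\operatorname{Spec}D_\Lambda$, we solve $(\DD-\zeta)\sum_{j\geq0}\eps^jv_j=u$ formally. With $v_{-1}=0$, the equations are
\[
\DD_0v_{j+1}+(\DD_1-\zeta)v_j+\sum_{i=2}^{j+1}\DD_iv_{j+1-i}=\delta_{j0}u,\qquad j\geq-1 .
\]
By Proposition \ref{effective}, the $\PP$ component of the $j$th equation determines $\PP v_j$ from $(1-\PP)v_j$ and the earlier terms. Its other component then determines $(1-\PP)v_{j+1}$. Hence $v_j=R_j(\zeta)u$, where $R_0=((D_\Lambda-\zeta)^{-1}\otimes1)\PP$. Each $R_j$ is holomorphic off $\operatorname{Spec}D_\Lambda$, smooth in $s$, and of parity $(-1)^j$. It and its $s$-derivatives are continuous on $\Sc$, with bounds polynomial in $|\zeta|$ and $|\operatorname{Im}\zeta|^{-1}$.

The partial sum up to $j=q$ solves the equation with an error $O(\eps^q)$ in $\Sc$, again with polynomial bounds. The true resolvent is $O(|\operatorname{Im}\zeta|^{-1})$ on $H^n$. We insert this in the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} for $\bar f(\DD)u$, and evaluate at $(p',0)$ using \eqref{sobolev}. Since $q$ is arbitrary, duality gives distributions $K_j\in\Sc'$ such that for each $q$ there is an $m$ with
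\begin{equation}\label{weak}
\Big\|K_\eps-\sum_{j<q}\eps^jK_j\Big\|_{(-m)}=O(\eps^q).
\end{equation}
As elements of $\Sc'$, the $K_j$ are smooth in $(p',s)$ and have properties (1)--(3).

It remains to interpolate, using $\|u\|_{(l)}^2\leq\|u\|_{(-m)}\|u\|_{(2l+m)}$. Fix $j$ and $q>n+2j$. By \eqref{weak} and a Vandermonde system, there is a combination $G_\eps=\eps^{-j}\sum_{i<q}a_iK_{2^{-i}\eps}$ with $\|G_\eps-K_j\|_{(-m)}=O(\eps^{q-j})$. By \eqref{apriori},
\[
\|G_\eps-G_{\eps/2}\|_{(l)}^2=O(\eps^{q-2j-n})\qquad\text{for all }l .
\]
So $G_{2^{-i}}$ converges in $\Sc$, and $K_j$ is bounded in $\Sc$. Interpolating once more, the remainder in \eqref{weak} is $O(\eps^{(q-n)/2})$ in $\Sc$. As $q$ is arbitrary, the expansion holds in $\Sc$.

Finally we use the inequality $\|\cdot\|_{C^i}^2\leq C\|\cdot\|_{C^0}\|\cdot\|_{C^{2i}}$ in the variables $(p',s)$. Applied to the coefficients of $K_j$ in an eigenbasis of $H_1$, it shows that $K_j$ is smooth with values in $\Sc$. The derivatives of the remainders are then polynomially bounded in $\eps^{-1}$, by Lemma \ref{transverse}. Applied to the remainders, the same inequality shows that the expansion may be differentiated.
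\end{proof}

Now consider a model that need not be adapted, and a point $q'=(p',y')$. Choose vector fields $V_a$ on $\Lambda$ such that $\partial_{y^a}+V_a$ is normal to the leaf $y=y'$. Let $\chi$ be a cutoff equal to $1$ near $y=0$, and put
\[
\Psi_{y'}(p,y)=\Big(\exp\big(\chi(y)\textstyle\sum y^aV_a\big)p,\ y'+y\Big).
\]
The pullback by $\Psi_{y'}$, followed by a change of gauge, is an adapted model that depends smoothly on $y'$. Therefore
\begin{equation}\label{general}
f(D_r)\big(\Psi_{y'}(p,y),q'\big)=r^ke^{-\frac{ir}2\omega(y',y)}K_\eps(p,y/\eps;q'),
\end{equation}
where $K_\eps$ has the expansion of Proposition \ref{kernel}, smoothly in $q'$. In particular, the kernel is $O(r^{-\infty})$ with all derivatives away from the leaf of $q'$.

\section{Reduction to $\Lambda\times\R^{2k}$}\label{s5}

We return to $X$. Fix $f$ with $\hat f\in C_c^\infty(-\ell,\ell)$ and a point $x_0$. Let $\Lambda$ be its leaf and $o\in\tilde\Lambda$ a lift of $x_0$. Let $B\subset\tilde\Lambda$ be a compact connected smooth domain that contains the ball of radius $\ell+1$ about $o$.

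Pull back $\F$ by the normal exponential map of $\tilde\Lambda\to X$. Since $\tilde\Lambda$ has no holonomy, this foliation is a product near $B$. We obtain a local diffeomorphism
\[
\Phi:B\times\mathcal U\to X,\qquad0\in\mathcal U\subset\R^{2k},
\]
which maps each $B\times\{y\}$ into a leaf and each $\{p\}\times\mathcal U$ to a normal disc. For small $\mathcal U$, loops in $B\times\{y\}$ become contractible in their leaf, because the generators of $\pi_1(B)$ bound discs in $\tilde\Lambda$. The form $\Phi^*\omega$ is pulled back from $\mathcal U$, and by Darboux's theorem we may take it to be standard. Then $\Phi^*L$ differs from the line bundle of a model by a flat bundle. This flat bundle is trivial, since it extends over $\tilde\Lambda$.

Let $\Lambda'$ be the double of a slightly larger domain. We extend the pulled back data to a model $M=\Lambda'\times\R^{2k}$ by interpolating with product data, keeping them unchanged over the ball of radius $\ell$ and a smaller $\mathcal U$. If $\mathcal U$ is small, the projection $M\to\Lambda'$ has Lipschitz constant close to $1$. Waves on $M$ that start near $(o,0)$ then stay over a ball of radius less than $\ell$, for all times in the convex hull of $\{0\}\cup\operatorname{supp}\hat f$.

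Let $\gamma\in\pi_1(\Lambda)$ satisfy $d(o,\gamma o)<\ell$. There is a germ of diffeomorphism $\tau_\gamma$ with $\Phi\tau_\gamma=\Phi$ and $\tau_\gamma(o,0)=(\gamma o,0)$. It acts on $y$ by a symplectic germ $h_\gamma$ that fixes $0$, and $P=dh_\gamma(0)$ is the inverse of $P_\gamma$. We define $p_\gamma$ by
\[
\tau_\gamma q'=\Psi_{y'}\big(p_\gamma(q'),h_\gamma(y')-y'\big).
\]

The map $\Phi$ identifies the fibres over $\tau_\gamma q'$ with those over $q'$. On $S\otimes W$ and half densities this is a smooth map $\mathtt u_\gamma(q')$, independent of $r$. On $L^r$ it is multiplication by $e^{irS_\gamma(y')}$, where $S_\gamma(0)=-T_\gamma$. As the connection is preserved,
\[
dS_\gamma=h_\gamma^*\vartheta-\vartheta,\qquad\vartheta=\tfrac12\omega(y,dy).
\]
The linear map $P$ preserves $\vartheta$, so $dS_\gamma=O(|y'|^2)$. Hence
\begin{equation}\label{phase}
\varphi_\gamma(y')\coloneqq S_\gamma(y')-\tfrac12\omega(y',h_\gamma(y'))=-T_\gamma-\tfrac12\omega(y',Py')+O(|y'|^3).
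\end{equation}

\begin{prop}\label{reduction}
Let $x=\Phi(q')$ with $q'$ near $(o,0)$. Uniformly in $q'$ and modulo $O(r^{-\infty})$, the density $\tr f(D_r)(x,x)$ equals
\begin{equation}\label{diag}
r^k\sum_{d(o,\gamma o)<\ell}e^{ir\varphi_\gamma(y')}\tr\Big[\mathtt u_\gamma K_\eps\Big(p_\gamma,\frac{h_\gamma(y')-y'}\eps;q'\Big)\Big]\,dp'\,dy' ,
\end{equation}
where $dp'\,dy'=(2\pi)^k\,\mathrm{vol}_F\wedge\Omega$.
\end{prop}

\begin{proof}
By a partition of unity on $\operatorname{supp}\hat f$, we may assume that $f(\lambda)=e^{it_0\lambda}f_0(\lambda)$, where $\hat f_0$ is supported very near $0$. Let $\chi\in C_c^\infty(\mathcal U)$ equal $1$ near $0$. Let $D_r^M$ be the operator on the model, and put
\[
u(t)=\Phi_*\big(\chi\,e^{itD_r^M}f_0(D_r^M)\delta_{q'}\big),
\]
where $\Phi_*$ sums over preimages. By finite propagation speed, $u(0)=f_0(D_r)\delta_x$.

For $t$ between $0$ and $t_0$, the only error in the equation $\partial_tu=iD_ru$ comes from $d\chi$. By \eqref{general}, it is $O(r^{-\infty})$ with all derivatives. Unitarity, and elliptic estimates with constants polynomial in $r$, give $u(t_0)=f(D_r)\delta_x+O(r^{-\infty})$ pointwise.

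We evaluate this at $x$. Finitely many preimages of $x_0$ are relevant, and those of $x$ lie near them. Those near a point with $y\neq0$ contribute $O(r^{-\infty})$. The others are the points $\tau_\gamma q'$, and for these \eqref{general} gives \eqref{diag}.
\end{proof}

\section{Trace asymptotics}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm1}]
We integrate \eqref{diag} against a member $\chi$ of a fine finite partition of unity. The term $\gamma=1$ has the expansion $\sum_jr^{k-j}\tr K_{2j}(p',0;q')$, since the odd coefficients vanish at $z=0$. Proposition \ref{kernel}(2), formula \eqref{Bargmann} and finite propagation speed give the stated value of $u_0$.

For $\gamma\neq1$, non-degeneracy gives $|h_\gamma(y')-y'|\geq c|y'|$ on the support of $\chi$. Substitute $y'=\eps z$, which cancels the factor $r^k$, and insert the expansion of $K_\eps$. By \eqref{phase}, the integrand coming from $\eps^jK_j$ is $e^{-irT_\gamma}$ times a smooth function of $\eps$, all of whose derivatives decay rapidly in $z$. This function is invariant under $(\eps,z)\mapsto(-\eps,-z)$. The integral is thus $e^{-irT_\gamma}$ times an expansion in powers of $\eps^2=r^{-1}$. Its leading coefficient is
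\begin{equation}\label{lead}
\int\chi(p,0)\int e^{-\frac i2\omega(z,Pz)}\tr\big[\mathtt u_\gamma K_0(\gamma p,Pz-z;p)\big]\,dz\,dp .
\end{equation}

The operator $G=(f(D_{\tilde\Lambda})\otimes1)\PP$ commutes with the $Y_v$. Its kernel at $(p,z;p',z')$ is therefore $e^{-\frac i2\omega(z',z)}K_0(p,z-z';p')$. So the integrand in \eqref{lead} is the pointwise trace of $\gamma^{-1}G$, where $\gamma$ acts on $\tilde\Lambda\times\R^{2k}$ by $(p,z)\mapsto(\gamma p,Pz)$.

Choose a metaplectic lift $\tilde P$. The deck transformation acts on $S_{\tilde\Lambda}\otimes W\otimes S_N$ by $\tilde\gamma\otimes\tilde P$, for a unique lift $\tilde\gamma$. It acts on $L^2(\R^{2k})$ by $U(\tilde P)\otimes U'(\tilde P)$. By the equivariance in Lemma \ref{vac}, it acts on the range of $\PP$ by $\tilde\gamma\otimes U'(\tilde P)$. Hence \eqref{char}, applied to $\tilde P^{-1}$, evaluates the inner integral of \eqref{lead} as
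\[
\frac{i^{\mathfrak m_\gamma}}{\sqrt{|\det(1-P_\gamma)|}}\,\tr\big[\tilde\gamma^{-1}f(D_{\tilde\Lambda})(\gamma p,p)\big].
\]

It remains to sum over the partition of unity. Consider a non-contractible leafwise loop based in the support of $\chi$, short enough for this expression to be non-zero. It lifts to a path from $q'$ to some $\tau_\gamma q'$ with $\gamma\neq1$. Thus $h_\gamma(y')=y'$, which forces $y'=0$. So every based class is counted exactly once. The based classes in one free homotopy class are parametrized by $\Gamma_\gamma\backslash\tilde\Lambda$, and this gives $u_{\gamma,0}$.
\end{proof}

For the eta invariant we need the following consequence of \eqref{diag}, which holds with no assumption on the loops.

\begin{prop}\label{dos}
The measures $f\mapsto r^{-k}\tr f(D_r)$, $r\geq1$, are uniformly tempered. For every $f\in\Sc(\R)$ we have $r^{-k}\tr f(D_r)-\nu_r(f)\to0$.
\end{prop}

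\begin{proof}
First let $\hat f$ have compact support. By \eqref{diag}, $r^{-k}\tr f(D_r)(x,x)$ is uniformly bounded. Suppose the leaf of $x_0$ has trivial linear holonomy, and evaluate \eqref{diag} at $x=x_0$. Now $P=1$ and $\psi(\gamma o)=\psi(o)$. By \eqref{Bargmann}, the result is $r^k\,\mathrm{vol}_F\wedge\Omega$ times
\[
\sum_\gamma e^{-irT_\gamma}\tr\big[\tilde\gamma^{-1}f(D_{\tilde\Lambda})(\gamma o,o)\big]+O(\eps)=\tr f(D_{\Lambda,r})(x_0,x_0)+O(\eps).
\]
Dominated convergence gives the limit for such $f$.

By the uniform boundedness principle, one Schwartz seminorm bounds $r^{-k}|\tr f(D_r)|$ for all $f$ with $\operatorname{supp}\hat f\subset[-1,1]$. Apply this to the translates of such an $f$ with $f\geq0$, and $f\geq1$ on $[0,1]$. It follows that $[R,R+1]$ contains at most $Cr^k\langle R\rangle^m$ eigenvalues, for some $C$ and $m$. The limit now extends to $\Sc(\R)$ by density.
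\end{proof}

\section{Local trace expansion at small times}\label{s7}

Fix $\phi$ as in \eqref{etaphi}, with $\hat\phi\in C_c^\infty(-1,1)$ and $\lambda\phi(\lambda)\geq0$. Then $|E|\leq1$.

Near $x\in X$, take coordinates $(p,y)\in\R^d\times\R^{2k}$ centred at $x$ in which $\omega$ is standard, and write $\nabla^W=d+A$. The dilated coefficients
\[
g_\sigma(p,y)=g(\sigma p,\sigma y),\qquad A_\sigma(p,y)=\sigma A(\sigma p,\sigma y)
\]
are smooth in $\sigma\in[0,\sigma_0]$. Let $\K(x,\sigma,\rho)$ be the pointwise trace, at the origin, of $\phi$ applied to their Dirac operator at field strength $\rho\geq0$. In this section we use Riemannian densities, so that
\begin{equation}\label{dilate}
\tr\phi(\sigma D_r)(x,x)=\sigma^{-n}\K(x,\sigma,r\sigma^2).
\end{equation}

Only the unit ball of $g_\sigma$ enters the definition of $\K$. For small $\sigma_0$ we may place these balls in a smooth family of models $T^d\times\R^{2k}$. By Duhamel's formula $\K$ is smooth. By \eqref{general} and Proposition \ref{kernel}, it has an expansion
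\begin{equation}\label{twoscale}
\K\sim\sum_{j\geq0}\rho^{k-j}b_j(x,\sigma),\qquad\rho\to\infty,
\end{equation}
which may be differentiated in $\sigma$. Its leading term is given by
\[
b_0\,dx=\sigma^d\tr\phi(\sigma D_{\tilde\Lambda})(\tilde x,\tilde x)\,\mathrm{vol}_F\wedge\Omega .
\]

We now use \eqref{BF} twice. On the leaves it gives $b_0=O(\sigma^{d+1})$. On $X$, where locally every real $r$ is allowed, it shows that the Taylor series of $\K$ at $\sigma=\rho=0$ contains only monomials $\sigma^l\rho^j$ with $l+2j>n$. Write
\[
\K=\sum_{l=0}^d\sigma^l\K_l(x,\rho)+\sigma^{d+1}\mathcal R(x,\sigma,\rho).
\]
These two facts and \eqref{twoscale} give
\begin{equation}\label{bounds}
\K_l=\begin{cases}O(\rho^{(n+1-l)/2}),&\rho\to0,\\O(\rho^{k-1}),&\rho\to\infty,\end{cases}
\qquad\quad|\mathcal R|\leq C(\sigma^2+\rho)^k .
\end{equation}
Hence the following integrals converge:
\[
\kappa_l(x)\coloneqq\frac12\int_0^\infty\rho^{(l-n)/2}\K_l(x,\rho)\frac{d\rho}\rho,\qquad c_l\coloneqq\int_X\kappa_l\,dx,\qquad0\leq l\leq d .
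\]

\begin{prop}\label{pre}
With $\beta$ as in \eqref{etamain},
\[
\limsup\Big|r^{-k}\eta(D_r)-\eta_{\F,r}-\sum_{l=0}^dc_lr^{(d-l)/2}\Big|\leq2\beta,\qquad\limsup r^{-k}\dim\ker D_r\leq\beta .
\]
\end{prop}

\begin{proof}
We split the integrals \eqref{etaphi} and \eqref{etaF} at $\sigma_0$ and at a large $\sigma_1$.

On $(0,\sigma_0)$ we use \eqref{dilate}. The substitution $\rho=r\sigma^2$ and \eqref{bounds} give
\[
\int_0^{\sigma_0}\sigma^{l-n}\K_l(x,r\sigma^2)\frac{d\sigma}\sigma=r^{(n-l)/2}\kappa_l(x)+O(r^{k-1}).
\]
The remaining integrand, divided by $r^k$, is $\sigma\rho^{-k}\mathcal R(x,\sigma,\rho)$ with $\rho=r\sigma^2$. It is $O(\sigma)$ uniformly in $r\geq1$, and tends to $\sigma^{-d}b_0$. By dominated convergence, its integral tends to the part of \eqref{etaF} over $(0,\sigma_0)$.

On $(\sigma_0,\sigma_1)$ we apply Proposition \ref{dos} to the Schwartz function $E(\sigma_0\lambda)-E(\sigma_1\lambda)$.

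What is left is $r^{-k}\tr E(\sigma_1D_r)-\nu_r(E(\sigma_1\,\cdot))$. Both measures are uniformly tempered. So for fixed $\delta$, the contribution of $|\lambda|>\delta$ tends to zero as $\sigma_1\to\infty$, uniformly in $r$. Since $|E|\leq1$, Proposition \ref{dos} shows that the contribution of $|\lambda|\leq\delta$ is asymptotically at most $2\limsup\nu_r([-2\delta,2\delta])$. Letting $\delta\to0$ proves the first inequality. The second follows from Proposition \ref{dos} in the same way.
\end{proof}

\section{Semiclassical limit of the eta invariant}\label{s8}

It remains to show that $c_l=0$ for $l<d$ and that $c_d=2\,\CS$. Put $\kappa_l'=\kappa_l$ for $l<d$, and define $\kappa_d'$ by
\[
\kappa_d'\,dx=\kappa_d\,dx-2\big[\tilde\I(\nabla,\nabla^\F)\wedge\Omega\big]^{\mathrm{top}} .
\]
Let $c_l'=\int_X\kappa_l'\,dx$. Each $\kappa_l'$ is a local invariant of $(g,\omega,\nabla^W)$ and the orientation. It has the following properties, all of which are evident for the Chern--Simons term.
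\begin{enumerate}
\item[(a)] Give $\partial^\alpha g$ weight $|\alpha|$ and $\partial^\alpha A$ weight $|\alpha|+1$. In the coordinates of Section \ref{s7}, $\kappa_l'(x)$ is a polynomial of weight $l$ in these derivatives, with coefficients smooth in $g(x)$. For $\K_l$, this follows by differentiating at $\sigma=0$ with Duhamel's formula. It passes to $\kappa_l$ because the bounds \eqref{bounds} hold, with derivatives, in smooth families.
\item[(b)] Replacing $\omega$ by $t\omega$, $t>0$, multiplies $\kappa_l'$ by $t^{(n-l)/2}$. Indeed, it replaces $\rho$ by $t\rho$ in $\K$.
\item[(c)] Reversing the orientation changes the sign of $\kappa_l'$, since $\phi$ is odd.
\end{enumerate}

\begin{lem}\label{indep}
The numbers $c_l'$ do not depend on the metric.
\end{lem}

\begin{proof}
We show that their first variation vanishes. By linearity, it suffices to treat a variation $\dot g$ supported in a sufficiently small ball about a given point $x$.

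Take a coordinate cube of side $\delta$ about $x$ and identify opposite faces. This gives a torus $T^d\times T^{2k}$. Cut off $g-g(x)$ and $A$ at scale $\delta$, leaving them unchanged on the ball of radius $\delta/4$. Give $T^d$ a non-trivial spin structure. By (b) we may rescale $\omega$ so that $i\omega$ is the curvature of a line bundle on $T^{2k}$.

As $\delta\to0$, the metric and the connection $\nabla^W+i\theta$, dilated to unit size, converge smoothly to a flat metric and the trivial connection. So for small $\delta$, the Dirac operators of all leaves $T^d\times\{y\}$ are invertible. Fix such a $\delta$ and let $\dot g$ be supported in the ball of radius $\delta/4$. For the metrics $g+s\dot g$ with $s$ small, the leafwise operators have a common spectral gap at $0$, and $\beta=0$. By locality, $c_l'(s)-c_l'(0)$ is the same on the torus as on $X$.

The covering $T^d\times\R^{2k}$ is a model. Take $f\geq0$ compactly supported in the gap, with $f(0)=1$. By Proposition \ref{kernel}(3) and \eqref{general}, its kernel on the covering is $O(r^{-\infty}\langle y\rangle^{-\infty})$. Summing over the lattice, we find $\tr f(D_r)=O(r^{-\infty})$ on the torus, uniformly in $s$. Hence for large $r$, the operator $D_r$ is invertible along the whole path.

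We now apply \eqref{APS} to the torus and to each of its leaves. Writing $\Delta$ for the change from $0$ to $s$, we get
\[
r^{-k}\Delta\eta(D_r)=-2\int\tilde\I(\nabla_0,\nabla_s)\wedge\Omega+O(r^{-1}),\qquad
\Delta\eta_\F=-2\int\tilde\I(\nabla_0^\F,\nabla_s^\F)\wedge\Omega .
\]
The first formula uses $\omega^{k+1}=0$. For the second, note that along a leaf, every connection on the segment from $\nabla_0^\F$ to $\nabla_s^\F$ preserves $F$ and induces the same flat connection on $TX/F$. Only $F$ therefore contributes to $\hat A$.

Chern--Simons forms are additive modulo exact forms. So the first expression minus the second is $2\Delta\CS+O(r^{-1})$. Proposition \ref{pre} on the torus now gives $\sum_lr^{(d-l)/2}\Delta c_l'\to0$. Hence every $\Delta c_l'$ vanishes.
\end{proof}

\begin{lem}\label{linear}
On $\R^d\times\R^{2k}$, consider a metric $g_F(p)\oplus\omega(\cdot,J(p)\cdot)$, where $J(p)$ is a compatible complex structure, and a connection pulled back from $\R^d$. Then $\kappa_d'=0$.
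\end{lem}

\begin{proof}
We work at the origin. Use geodesic coordinates for $g_F$, the radial gauge for $A$, and linear symplectic coordinates in which $J(0)$ is standard. The normal metric is then $\exp\xi(p)$, where $\xi(p)$ is symmetric, anticommutes with $J(0)$, and vanishes at $p=0$.

By (a) and (c), $\kappa_d'$ is a polynomial of weight $d$ in the Taylor coefficients of $\xi$, $A$ and $g_F$, and it transforms by the determinant under $O(d)$. By Weyl's theorem on invariants, it is a sum of complete contractions, each with one alternating tensor of $d$ indices.

A Taylor coefficient is symmetric in its derivative indices. So a coefficient of $\xi$ carries at most one of the alternating indices, and it has weight at least $1$. A coefficient of $A$ or $g_F$ carries at most two of them, and in our coordinates it has weight at least $2$. Since the total weight is $d$, equality holds in every factor. As $d$ is odd, each term has an odd number of factors from $\xi$.

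On the other hand, the change of coordinates $y\mapsto J(0)y$ replaces $\xi$ by $-\xi$ and does not alter $\kappa_d'$. Hence $\kappa_d'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $g_N=\omega(\cdot,J\cdot)$ on $N$, and put $g_t=g|_F\oplus t^{-2}g_N$. Its volume density is $t^{-2k}$ times that of $g_1$. By Lemma \ref{indep} and property (b), for every $t>0$,
\[
c_l'=t^{d-l}\int_X\kappa_l'(g_t,t^{-2}\omega,\nabla^W)\,dx_{g_1} .
\]
In coordinates centred at any point, substitute $ty$ for $y$. Then $t^{-2}\omega$ becomes standard. As $t\to0$, the metric and the connection converge smoothly, and uniformly in the point, to data of the form considered in Lemma \ref{linear}. The integral is therefore bounded for every $l$, and it tends to zero for $l=d$. Thus all $c_l'$ vanish.

Proposition \ref{pre} is now exactly \eqref{etamain}. The quantities $\beta$ and $\eta_{\F,r}$ are bounded independently of the sequence, so $\eta(D_r)=O(r^k)$. If $\nu_r$ does not depend on $r$, then $\beta$ is its mass at $0$. This mass vanishes when almost no leaf carries an $L^2$ harmonic spinor, which proves \eqref{etalimit}.

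Finally, suppose that $L$ is trivial and $\beta=0$. Then $\dim\ker D_r=o(r^k)$ by Proposition \ref{pre}. Applying \eqref{APS} to the path $\nabla^W+isa$, $0\leq s\leq r$, gives \eqref{sf}.
\end{proof}

\end{document}
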